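\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A1}
\newtheorem*{theoremA}{Theorem A2}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exit time moments and hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We exhibit two noncongruent simply connected planar polygons with the same Dirichlet spectrum, the same Neumann spectrum and the same $L^1$-norms of all exit time moments of Brownian motion, and hence the same heat content. This answers a question of van den Berg, Dryden and Kappeler. We also use exit time moments to give strictly convex, real-analytic counterexamples to the Chamberland--Siegel conjecture on stationary hot spots in every dimension $n\geq 4$.
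\end{abstract}

\maketitle

\section{Introduction}

The study of how much of a planar domain can be recovered from its Laplace operator owes much to Kac \cite{Kac}, who asked whether the Dirichlet spectrum suffices. Gordon, Webb and Wolpert \cite{GWW} showed that it does not, and there has since been a search for natural invariants that supply the missing information. The heat content and the exit time moments of Brownian motion are leading candidates. The main purpose of this paper is to show that they fail, even when they are used together with the spectrum.

We consider the invariants studied by Dryden, Langford and McDonald \cite{DLM}. Let $\Omega\subset\R^n$ be a bounded domain and let $\tau$ be the first exit time of Brownian motion from $\Omega$. The moments $u_k(x)=\mathbb E^x[\tau^k]$ solve the \emph{Poisson hierarchy}
\begin{equation}\label{hierarchy}
u_0=1,\qquad \Delta u_k=-ku_{k-1}\ \text{ in }\Omega,\qquad u_k=0\ \text{ on }\partial\Omega \qquad (k\geq1),
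\end{equation}
and the numbers
\[
T_k(\Omega)=\int_\Omega u_k\,dx
\]
form the \emph{$L^1$-moment spectrum} of $\Omega$. The observation behind \cite{DLM} is that the whole hierarchy is generated from the constant function by the Laplacian. Integration by parts therefore turns the $L^2$-norms and Dirichlet integrals of the $u_k$ into moments, and the moments record how the constant function is distributed among the eigenspaces. In \cite{DLM} this leads to eigenvalue estimates such as $\lambda_1\leq 2kT_{2k-1}/T_{2k}$. For comparing two domains, we note that a linear map that respects the Laplacian and the initial term of the hierarchy respects every term, whether or not it comes from an isometry.

The moment spectrum carries the same information as the heat content
\[
H_\Omega(t)=\int_\Omega \mathbb P^x(\tau>t)\,dx
\]
(cf. \cite{MM1}), and domains with the same heat content are called \emph{isoheat}. There is a good deal of evidence that these invariants detect what the spectrum misses. They distinguish weighted graphs \cite{MM2} and quantum graphs \cite{CKM} modelled on isospectral drums, and they distinguish Chapman's disconnected isospectral polygons \cite{BDK}, \cite{CM}. They also determine planar triangles \cite{MeM}; see \cite{EGW} for recent work on related inverse problems. In the other direction, Gilkey \cite{Gi} showed that isospectral manifolds obtained from Sunada's construction with finite coverings are isoheat. That argument does not apply to planar drums, which are assembled by reflections. Van den Berg, Dryden and Kappeler \cite[end of Section 2]{BDK} asked for a pair of nonisometric planar polygons that are both isospectral and isoheat. Our main result provides one.

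\begin{theorem}\label{theorem1}
Let $\Pi\subset\R^2$ be the open polygon with consecutive vertices
\begin{gather*}
(0,0),\ (0,-2),\ (2,-4),\ (2,-2),\ (4,-2),\ (4,0),\ (2,0),\ (2,2),\ (4,2),\\
(2,4),\ (0,4),\ (0,2),\ (-2,2),\ (-2,4),\ (-4,4),\ (-4,2),\ (-2,0).
\end{gather*}
Let $\Omega$ be obtained from $\Pi$ by removing the closed axis-parallel squares of side $2$ centered at $(2,-4)$, $(\pm2,0)$ and $(\pm2,4)$. Let $\Omega'$ be obtained from $\Pi$ by removing instead those centered at $(-4,2)$, $(0,\pm2)$ and $(4,\pm2)$. Then $\Omega$ and $\Omega'$ are noncongruent simple polygons with the same Dirichlet spectrum and the same Neumann spectrum, and
\[
T_k(\Omega)=T_k(\Omega')\quad\text{for all }k,\qquad H_\Omega(t)=H_{\Omega'}(t)\quad\text{for all }t>0 .
\]
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[thick,fill=black!12] (0,0)--(0,-2)--(1,-3)--(2,-3)--(2,-2)--(4,-2)--(4,0)--(3,0)--(3,-1)--(1,-1)--(1,1)--(2,1)--(2,2)--(4,2)--(3,3)--(1,3)--(1,4)--(0,4)--(0,2)--(-2,2)--(-2,3)--(-3,3)--(-3,4)--(-4,4)--(-4,2)--(-3,1)--(-1,1)--(-1,0)--cycle;
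\node at (-2.5,-2) {$\Omega$};
\begin{scope}[xshift=11cm]
\draw[thick,fill=black!12] (0,0)--(0,-1)--(1,-1)--(1,-3)--(2,-4)--(2,-2)--(3,-2)--(3,-1)--(4,-1)--(4,0)--(2,0)--(2,2)--(3,2)--(3,3)--(2,4)--(0,4)--(0,3)--(1,3)--(1,1)--(-1,1)--(-1,2)--(-2,2)--(-2,4)--(-4,4)--(-4,3)--(-3,3)--(-3,1)--(-2,0)--cycle;
\node at (-2.5,-2) {$\Omega'$};
\end{scope}
\end{tikzpicture}
\caption{The isospectral, isoheat polygons of Theorem \ref{theorem1}.}\label{figure1}
\end{figure}

The two polygons also share the variances and the eigenspace projections of the constant function that appear in \cite{DLM}. Examples exist in all higher dimensions (Corollary \ref{products}), and they occur in open families in the plane, the sphere and the hyperbolic plane (Theorem \ref{curved}).

The proof uses the transplantation method of Buser \cite{Bu} and B\'erard \cite{Be}, written in terms of matrices and quadratic forms as in \cite{OS}, \cite{AEK}. Our gluing rule comes from the action of $GL(4,2)$ on the points and planes of a projective space. This is the source of the fifteen-tile isospectral families of Buser, Conway, Doyle and Semmler \cite{BCDS}, and we claim no novelty for the isospectrality. The new point is that the Dirichlet transplantation can be made orthogonal and, at the same time, made to fix the constant function. This is possible because the checkerboard coloring of our tiles is a bent function in the sense of Rothaus \cite{Ro}, and is in fact its own Fourier transform. Orthogonal matrices that fix the constant vector play a similar part in the construction of cospectral graphs by Godsil and McKay \cite{GM}.

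The same principle applies to a second problem. If $\Omega$ is convex, the temperature $u(x,t)=\mathbb P^x(\tau>t)$ has a unique maximum point at each time $t>0$, called the \emph{hot spot}. Klamkin \cite{Kl} conjectured that the hot spot is stationary only when $\Omega$ is centrally symmetric. This was disproved in \cite{GW} and \cite{Kaw}; the equilateral triangle is a counterexample. Chamberland and Siegel \cite{CS} then conjectured that a bounded convex domain with a stationary hot spot at the origin is invariant under an \emph{essential} group of orthogonal maps, that is, a group with no nonzero fixed vector. Magnanini and Sakaguchi \cite{MS1}, \cite{MS2} verified this for triangles, for quadrilaterals, and for pentagons and hexagons circumscribed about a circle. We prove:

\begin{theorem}\label{theorem2}
Let $n\geq4$, write $x=(y,z,w)\in\R^3\times\R\times\R^{n-4}$, and set
\[
h(x)=z^5-10z^3|y|^2+5z|y|^4 .
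\]
For all sufficiently small $\delta>0$, the domain
\[
\Omega_\delta=\{\rho\theta:\ |\theta|=1,\ 0\leq\rho<1+\delta h(\theta)\}
\]
is strictly convex, has real-analytic boundary, and has a stationary hot spot at the origin. Every isometry of $\R^n$ that preserves $\Omega_\delta$ fixes each point of the $z$-axis. In particular, the Chamberland--Siegel conjecture is false in $\R^n$.
\end{theorem}

Here the hierarchy is carried, by the classical substitution $v=|y|u$ for radial functions on $\R^3$, to a section of $\Omega_\delta$ which has a five-fold symmetry that $\Omega_\delta$ lacks. Guo \cite{Guo} uses related reductions to symmetric sections for the Schiffer problem. Our argument says nothing about the conjecture in dimensions two and three. It does show that the law of the exit time need not determine the starting point up to symmetry (Corollary \ref{location}), in contrast with the planar examples of Kratz and Langford \cite{KL}.

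The paper is organized as follows. Section \ref{Background} fixes notation and collects the facts we need about the hierarchy. Section \ref{Proofs} contains the proofs of Theorems \ref{theorem1} and \ref{theorem2} and their corollaries. In Section \ref{Extensions} we extend Theorem \ref{theorem1} to curved surfaces and to operators in divergence form. The transplantation matrix is constructed in the appendix.

\section{Background and notation}\label{Background}

Throughout, $\Omega$ is a bounded Lipschitz domain and Brownian motion has generator $\Delta$. The function $u(x,t)=\mathbb P^x(\tau>t)$ solves the heat equation in $\Omega$ with initial value $1$ and boundary value $0$, and it decays exponentially in $t$, uniformly in $x$. For $k\geq1$,
\begin{equation}\label{mellin}
u_k(x)=k\int_0^\infty t^{k-1}u(x,t)\,dt,\qquad T_k(\Omega)=k\int_0^\infty t^{k-1}H_\Omega(t)\,dt .
\end{equation}
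The function $u_k$ is smooth in $\Omega$, continuous on $\overline\Omega$, and solves \eqref{hierarchy} (cf. \cite{KMM}, \cite{DLM}). It is the unique element of $H^1_0(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\nabla u_k\cdot\nabla\phi\,dx=k\int_\Omega u_{k-1}\phi\,dx\qquad\text{for all }\phi\in H^1_0(\Omega).
\end{equation}

For a Dirichlet eigenvalue $\lambda$, let $a_\lambda$ be the $L^2$-norm of the orthogonal projection of $1$ on the corresponding eigenspace. Summing over distinct eigenvalues, we have
\begin{equation}\label{spectral}
H_\Omega(t)=\sum_\lambda a_\lambda^2e^{-\lambda t},\qquad T_k(\Omega)=k!\sum_\lambda a_\lambda^2\lambda^{-k}.
\end{equation}
As in \cite{DLM}, we write $\operatorname{Var}_k(\Omega)=\int_\Omega(u_{2k}-u_k^2)\,dx$ for the integrated variance of $\tau^k$.

Two elementary lemmas will be used. The first passes from moments back to functions of time.

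\begin{lemma}\label{moments}
Let $f$ be continuous on $(0,\infty)$, with $|f(t)|\leq Ce^{-ct}$ for some $c>0$. If $\int_0^\infty t^{k-1}f(t)\,dt=0$ for all $k\geq1$, then $f=0$.
\end{lemma}

\begin{proof}
The Laplace transform of $f$ is holomorphic in $\{\operatorname{Re}s>-c\}$, and all of its derivatives vanish at $s=0$. It is therefore identically zero.
\end{proof}

The second makes precise the principle stated in the Introduction. Primes denote objects attached to $\Omega'$.

\begin{lemma}\label{unitary}
Let $U:L^2(\Omega)\to L^2(\Omega')$ be a unitary map that takes $H^1_0(\Omega)$ onto $H^1_0(\Omega')$, preserves the Dirichlet integral, and satisfies $U1=1$. Then $\Omega$ and $\Omega'$ have the same Dirichlet spectrum, and $Uu_k=u_k'$ for all $k$. Moreover, the two domains have the same $T_k$, $\operatorname{Var}_k$, $a_\lambda$ and heat content.
\end{lemma}

\begin{proof}
By polarization, $U$ preserves the bilinear form $\int\nabla f\cdot\nabla\phi\,dx$. Hence it maps each Dirichlet eigenspace onto the eigenspace with the same eigenvalue. Since $U1=1$, it follows that $a_\lambda=a_\lambda'$, and \eqref{spectral} gives $H_\Omega=H_{\Omega'}$.

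We have $Uu_0=u_0'$. If $Uu_{k-1}=u_{k-1}'$, then $Uu_k$ satisfies \eqref{weak} on $\Omega'$, so $Uu_k=u_k'$. Finally, $T_k$ is the inner product of $u_k$ with $1$, and $\operatorname{Var}_k=T_{2k}-\|u_k\|_2^2$.
\end{proof}

We close with a fact about convex domains. By the theorem of Brascamp and Lieb \cite{BL}, if $\Omega$ is convex then $\log u(\cdot,t)$ is concave for every $t>0$. Thus every critical point of $u(\cdot,t)$ is a global maximum, and the maximum points form a convex set. This set contains no segment: $u(\cdot,t)$ is real-analytic, so it would otherwise be constant along a chord of $\Omega$, at whose ends it vanishes. The hot spot is therefore the unique critical point of $u(\cdot,t)$.

\section{Proofs}\label{Proofs}

We first describe how the polygons of Theorem \ref{theorem1} are assembled. Let $V$ be the set of the fifteen two-digit labels $p=p_1p_2\neq00$ with digits in $\{0,1,2,3\}$. Consider the following involutions of $V$:
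\begin{equation}\label{perms}
\begin{aligned}
\pi_a&=(01\ 23)(02\ 31)(03\ 12)(10\ 32)(20\ 13)(30\ 21),\\
\pi_b&=(01\ 12)(02\ 11)(20\ 33)(30\ 23),\\
\pi_c&=(01\ 13)(03\ 11)(20\ 32)(30\ 22).
\end{aligned}
\end{equation}
We use the same symbols for the permutation matrices, so that $(\pi_sF)(p)=F(\pi_sp)$ for $F\in\R^V$. Put $a'=a$, $b'=c$ and $c'=b$.

Define $\varepsilon\in\R^V$ by $\varepsilon(p)=-1$ if $p$ contains the digit $0$, and $\varepsilon(p)=1$ otherwise. Inspection of \eqref{perms} shows that
\begin{equation}\label{flip}
\varepsilon(\pi_sp)=-\varepsilon(p)\qquad\text{whenever }\pi_sp\neq p .
\end{equation}
We show in the appendix that there is an orthogonal matrix $N$, indexed by $V$, such that
\begin{equation}\label{N}
N\pi_s=\pi_{s'}N\quad\text{for }s\in\{a,b,c\},\qquad N\varepsilon=\varepsilon .
\end{equation}

Let $G$ be the triangle with vertices $A=(0,0)$, $B=(2,0)$, $C=(0,2)$ and opposite sides $a,b,c$. We give $G$ the label $01$. Whenever a triangle has label $p$ and $\pi_sp\neq p$, we reflect it in its side $s$ and give the image the label $\pi_sp$. The fourteen transpositions in \eqref{perms} are the edges of a tree on $V$, and the procedure yields the following triangles.
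\[
\begin{array}{c|c|ccc}
\text{label}&\text{obtained from}&A&B&C\\ \hline
01& &(0,0)&(2,0)&(0,2)\\
23&01\text{ by }a&(2,2)&(2,0)&(0,2)\\
30&23\text{ by }b&(2,2)&(2,4)&(0,2)\\
21&30\text{ by }a&(0,4)&(2,4)&(0,2)\\
22&30\text{ by }c&(2,2)&(2,4)&(4,2)\\
12&01\text{ by }b&(0,0)&(-2,0)&(0,2)\\
03&12\text{ by }a&(-2,2)&(-2,0)&(0,2)\\
11&03\text{ by }c&(-2,2)&(-2,0)&(-4,2)\\
02&11\text{ by }b&(-2,2)&(-2,4)&(-4,2)\\
31&02\text{ by }a&(-4,4)&(-2,4)&(-4,2)\\
13&01\text{ by }c&(0,0)&(2,0)&(0,-2)\\
20&13\text{ by }a&(2,-2)&(2,0)&(0,-2)\\
33&20\text{ by }b&(2,-2)&(2,-4)&(0,-2)\\
32&20\text{ by }c&(2,-2)&(2,0)&(4,-2)\\
10&32\text{ by }a&(4,0)&(2,0)&(4,-2)
\end{array}
\]
These triangles belong to the tiling of the plane generated by reflections in the sides of $G$, and each row after the first introduces a new vertex. Hence they do not overlap, and two of them share a side only when \eqref{perms} says so. The interior of their union is $\Pi$. Let $g_p$ be the isometry that maps $G$ onto the triangle with label $p$ and respects the names of the vertices.

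We can now prove Theorem \ref{theorem1}:

\begin{proof}
Let $P=\{(x_1,x_2)\in G:x_1<1\}$ be the trapezoid obtained by cutting off the corner of $G$ at $B$. Three of its sides lie on $a$, $b$ and $c$, and we keep these names for them. Let $\kappa(x_1,x_2)=(x_2,x_1)$. This map preserves $G$, interchanges $B$ and $C$, and takes the side $s$ to the side $s'$. Set $g_p'=g_p\circ\kappa$.

The squares removed to form $\Omega$ are centered at the vertices of type $B$, and those removed to form $\Omega'$ are centered at the vertices of type $C$. Thus $\Omega$ is tiled by the trapezoids $g_p(P)$, and $\Omega'$ is tiled by the trapezoids $g_p'(P)$. The tiles with labels $p\neq q$ are joined along their sides $s$ if and only if $q=\pi_sp$ in the case of $\Omega$, and if and only if $q=\pi_{s'}p$ in the case of $\Omega'$. All other sides lie in the boundary.

We identify $f\in L^2(\Omega)$ with the vector-valued function $F=(f\circ g_p)_{p\in V}$ in $L^2(P;\R^V)$. Using the maps $g_p'$, we identify $L^2(\Omega')$ with the same space. These identifications preserve $L^2$-norms and Dirichlet integrals.

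A function that is $H^1$ on each tile belongs to $H^1(\Omega)$ exactly when its traces agree along the common sides. Thus
\begin{equation}\label{H1}
H^1(\Omega)=\{F\in H^1(P;\R^V):\ \pi_sF=F\text{ on the side }s,\ s=a,b,c\}.
\end{equation}
The same description holds for $\Omega'$, with $\pi_{s'}$ in place of $\pi_s$. By \eqref{N}, the map $F\mapsto NF$ takes $H^1(\Omega)$ onto $H^1(\Omega')$. Since $N$ is a constant orthogonal matrix, this map preserves the $L^2$-norm and the Dirichlet integral. The Neumann spectra therefore coincide.

To treat the Dirichlet problem, let $E$ be the diagonal matrix with entries $\varepsilon(p)$, and put
\[
M_s=-E\pi_sE,\qquad S=ENE .
\]
By \eqref{flip},
\[
(M_sF)(p)=\begin{cases}F(\pi_sp)&\text{if }\pi_sp\neq p,\\ -F(p)&\text{if }\pi_sp=p.\end{cases}
\]
So the equation $M_sF=F$ on the side $s$ says that the traces agree where two tiles are joined and vanish where the side is part of the boundary. Consequently $H^1_0(\Omega)$ consists of those $F\in H^1(P;\R^V)$ such that
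\begin{equation}\label{H10}
M_sF=F\text{ on the side }s\ \ (s=a,b,c),\qquad F=0\text{ on the fourth side of }P .
\end{equation}
The same description holds for $\Omega'$, with $M_{s'}$ in place of $M_s$.

The matrix $S$ is orthogonal. Writing $\mathbf 1$ for the vector with all entries equal to $1$, we obtain from \eqref{N} that
\[
SM_s=-EN\pi_sE=-E\pi_{s'}NE=M_{s'}S,\qquad S\mathbf 1=EN\varepsilon=E\varepsilon=\mathbf 1 .
\]
Hence $UF=SF$ defines a unitary map which takes $H^1_0(\Omega)$ onto $H^1_0(\Omega')$, preserves the Dirichlet integral and fixes the constant function. Lemma \ref{unitary} gives the equality of the Dirichlet spectra, the moment spectra and the heat contents.

It remains to show that the polygons are not congruent. Each is a simple polygon with $28$ sides, three of which are not parallel to the axes (see Figure \ref{figure1}). In $\Omega$ these three sides join
\[
(0,-2)\text{ to }(1,-3),\qquad (4,2)\text{ to }(3,3),\qquad (-4,2)\text{ to }(-3,1),
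\]
and in $\Omega'$ they join
\[
(1,-3)\text{ to }(2,-4),\qquad (3,3)\text{ to }(2,4),\qquad (-3,1)\text{ to }(-2,0).
\]
The interior angle is $\pi/4$ at the vertex $(4,2)$ of $\Omega$ and at the vertex $(2,-4)$ of $\Omega'$. It is $3\pi/4$ at the other endpoints of these sides, and a multiple of $\pi/2$ at all remaining vertices. An isometry from $\Omega$ onto $\Omega'$ would therefore send $(4,2)$ to $(2,-4)$. But every point of $\overline\Pi$ lies within distance $\sqrt{68}$ of $(4,2)$, whereas the vertex $(-4,4)$ of $\Omega'$ is at distance $10$ from $(2,-4)$.
\end{proof}

The equation $N\varepsilon=\varepsilon$ has no analogue for the families with seven or thirteen tiles in \cite{BCDS}. Those come from the points and lines of a projective plane of order $m=2$ or $3$. In that setting an intertwining matrix has the form $\alpha Z+\beta J$, where $Z$ is the incidence matrix and all entries of $J$ equal $1$, and orthogonality forces $m\alpha^2=1$. If such a matrix took one nonconstant vector of signs to another, then subtracting two entries of the image would show that $\alpha$ is rational. For our pattern the number corresponding to $m$ is $4$, and this obstruction disappears.

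Taking products, we obtain examples in every dimension:

\begin{corollary}\label{products}
For every $n\geq2$ there are two noncongruent polyhedral domains in $\R^n$, each homeomorphic to a ball, with the same Dirichlet spectrum, Neumann spectrum, moment spectrum and heat content.
\end{corollary}

\begin{proof}
Take $\Omega\times(0,1)^{n-2}$ and $\Omega'\times(0,1)^{n-2}$. The transplantations above apply with $P\times(0,1)^{n-2}$ in place of $P$. Each product has exactly one face of codimension two with dihedral angle $\pi/4$. An isometry between the products would match these faces, and projecting along them would give an isometry from $\Omega$ onto $\Omega'$.
\end{proof}

We turn to the proof of Theorem \ref{theorem2}:

\begin{proof}
Since $h$ is a polynomial, $\partial\Omega_\delta$ is real-analytic. For small $\delta$ it is $C^2$-close to the unit sphere, so $\Omega_\delta$ is strictly convex. Let $e$ be a unit vector in $\R^3$ and consider the section
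\[
D=\{(r,z,w)\in\R\times\R\times\R^{n-4}:\ (re,z,w)\in\Omega_\delta\}.
\]
Write $\zeta=z+ir$ and $\eta=e^{2\pi i/5}$. Because $h(re,z,w)=\operatorname{Re}\zeta^5$, the convex domain $D$ is invariant under the rotation $(\zeta,w)\mapsto(\eta\zeta,w)$.

On $D$ we form a complex-valued hierarchy with a different initial term:
\[
W_0=\zeta,\qquad \Delta W_k=-kW_{k-1}\ \text{ in }D,\qquad W_k=0\ \text{ on }\partial D\qquad(k\geq1).
\]
By induction and uniqueness for the Dirichlet problem,
\begin{equation}\label{equivariance}
W_k(\eta\zeta,w)=\eta\,W_k(\zeta,w).
\end{equation}

Let $u_k$ be the exit time moments of $\Omega_\delta$. We claim that
\begin{equation}\label{transplant}
r\,u_k(re,z,w)=\operatorname{Im}W_k(\zeta,w).
\end{equation}
The domain $\Omega_\delta$, and hence $u_k$, is invariant under orthogonal maps of the variable $y$. The function $f_k(r,z,w)=u_k(re,z,w)$ is smooth in $D$ and even in $r$. For $r\neq0$ and $k\geq1$, the formula for the radial Laplacian in $\R^3$ gives
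\[
\Delta(rf_k)=r\Big(\Delta f_k+\frac2r\,\partial_rf_k\Big)=r\,(\Delta u_k)(re,z,w)=-k\,rf_{k-1}.
\]
By continuity, $\Delta(rf_k)=-k\,rf_{k-1}$ throughout $D$. Moreover, $rf_k$ vanishes on $\partial D$ for $k\geq1$, and $rf_0=\operatorname{Im}W_0$. The claim follows by induction.

By \eqref{equivariance}, the Taylor expansion of $W_k(\zeta,0)$ at $\zeta=0$ contains only monomials $\zeta^j\bar\zeta^{\,l}$ with $j-l\equiv1\pmod5$. None of these has degree two. Differentiating \eqref{transplant}, we find
\[
\partial_zu_k(0)=\partial_r\partial_z\operatorname{Im}W_k(0)=0 .
\]
The derivatives of $u_k$ in $y$ and $w$ vanish at the origin because $u_k$ is even in each of these variables. Thus $\nabla u_k(0)=0$ for every $k$.

Extended by the value $1$ for $t\leq0$, the temperature $u$ is a bounded solution of the heat equation in $\Omega_\delta\times\R$. Interior estimates and exponential decay give $|\nabla u(x,t)|\leq Ce^{-ct}$ for $x$ near the origin and all $t>0$. We may therefore differentiate \eqref{mellin} and obtain
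\[
\int_0^\infty t^{k-1}\nabla u(0,t)\,dt=0\qquad\text{for all }k\geq1 .
\]
By Lemma \ref{moments}, $\nabla u(0,t)=0$ for all $t>0$. Since $\Omega_\delta$ is convex, the origin is the hot spot at every time.

Finally, let $g$ be an isometry that preserves $\Omega_\delta$. It fixes the hot spot, so it is an orthogonal map. It therefore preserves the set of unit vectors at which $h$ is largest. Since $h=\operatorname{Re}(z+i|y|)^5$, this set is
\[
\{(y,z,0):\ z+i|y|\in\{1,\eta,\eta^2\}\}.
\]
It consists of two $2$-spheres and the isolated point $(0,1,0)$. The isolated point must be fixed by $g$, and hence so is the whole $z$-axis.
\end{proof}

The same proof applies to the convex body in $\R^4$ obtained by revolving a regular pentagon about one of its axes of symmetry. The identity \eqref{transplant} also has a consequence away from the origin:

\begin{corollary}\label{location}
The domain $\Omega_\delta$ contains two points from which the exit time has the same law, but which are not related by any symmetry of $\Omega_\delta$.
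\end{corollary}

\begin{proof}
Fix $0<\rho<1$, and for $j=1,2$ let $x_j$ be the point $(re,z,0)$ with $z+ir=\rho\eta^j$. By \eqref{transplant}, $W_k(\rho,0)$ is real. Then \eqref{equivariance} and \eqref{transplant} give
\[
u_k(x_j)=\frac{\operatorname{Im}\big(\eta^jW_k(\rho,0)\big)}{\operatorname{Im}(\rho\eta^j)}=\frac{W_k(\rho,0)}{\rho},
\]
which does not depend on $j$. By \eqref{mellin} and Lemma \ref{moments}, $u(x_1,t)=u(x_2,t)$ for all $t>0$. Every symmetry of $\Omega_\delta$ preserves the coordinate $z$, and this coordinate differs at $x_1$ and $x_2$.
\end{proof}

\section{Curved tiles and divergence form operators}\label{Extensions}

The matrices $N$ and $S$ act on the labels of the tiles and not on the position within a tile. The transplantation is therefore insensitive to the geometry of $P$. In particular, the polygons of Theorem \ref{theorem1} are not isolated examples.

\begin{theorem}\label{curved}
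Let $M$ be the Euclidean plane, the round sphere or the hyperbolic plane. There is a nonempty open set of geodesic triangles $P\subset M$, with sides $a,b,c$, having the following property. Reflecting $P$ according to the rules $s\mapsto\pi_s$ and $s\mapsto\pi_{s'}$ produces two noncongruent simple geodesic polygons in $M$ with the same Dirichlet spectrum, Neumann spectrum, moment spectrum and heat content.
\end{theorem}

\begin{proof}
Let $P$ be a small triangle whose angles $\alpha,\beta,\gamma$ opposite $a,b,c$ are close to $\pi/2,\pi/4,\pi/4$, with $\beta<\gamma$. Both gluing rules are trees, so there is no closing condition to satisfy. After rescaling, and in suitable normal coordinates, the two configurations are as close as we wish to the triangulations of $\Pi$ by the $g_p(G)$ and by the $g_p'(G)$, respectively. Since $\Pi$ is a simple polygon, both configurations form simple polygons.

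The descriptions \eqref{H1} and \eqref{H10} remain valid, with no fourth side. Reflections are isometries of $M$, so the transplantations by $N$ and $S$, and Lemma \ref{unitary}, apply as before.

The polygon $\Pi$ has interior angle $\pi/4$ at $(2,-4)$ and $(4,2)$, and all of its other angles are at least $\pi/2$. Hence the smallest angle of each new polygon is $\beta$, and it occurs at exactly one vertex. This vertex is near $(2,-4)$ in the first polygon and near $(4,2)$ in the second. After rescaling, the greatest distance from this vertex to a point of the polygon is close to $10$ in the first case and close to $\sqrt{68}$ in the second. The polygons are therefore not congruent.
\end{proof}

We may also change the operator. Let $P$ be the trapezoid of Section \ref{Proofs}, and let $\mathcal A$ be a bounded, measurable, uniformly positive definite field of symmetric matrices on $P$. Transport $\mathcal A$ to $\Omega$ by the maps $g_p$ and to $\Omega'$ by the maps $g_p'$, and let $L$ and $L'$ be the resulting operators $\operatorname{div}(\mathcal A\nabla\,\cdot\,)$. Both have the quadratic form
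\[
\sum_{p\in V}\int_P\mathcal A\,\nabla F(p)\cdot\nabla F(p)\,dx ,
\]
which is unchanged when $F$ is multiplied by a constant orthogonal matrix. The proofs of Lemma \ref{unitary} and Theorem \ref{theorem1} apply with this form in place of the Dirichlet integral. Thus $L$ and $L'$ have the same Dirichlet spectrum, the same Neumann spectrum and the same heat content, and the moments $T_{k,L}$ of \cite[Section 4]{DLM} agree for every $k$.

All of these examples have reentrant corners. We do not know whether two noncongruent convex, or smoothly bounded, planar domains can be both isospectral and isoheat.

\section*{Appendix}

In this appendix we construct the matrix $N$ of \eqref{N}. We read the digits $0,1,2,3$ as the elements $0,1,\omega,\omega^2$ of the field $\F_4$, where $\omega^2=\omega+1$. Then $V=\F_4^2\setminus\{0\}$. The trace $\tr x=x+x^2$ equals $0$ for $x\in\{0,1\}$ and $1$ for $x\in\{\omega,\omega^2\}$. The formula
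\[
\langle p,q\rangle=\tr(p_1q_1+p_2q_2)
\]
defines a nondegenerate symmetric $\F_2$-bilinear form on $\F_4^2$. We first record the two identities on which the construction rests.

\begin{lemmaA}
For $p,q\in V$ and $s\in\{a,b,c\}$,
\begin{equation}\tag{A.1}\label{adjoint}
\langle\pi_sp,q\rangle=\langle p,\pi_{s'}q\rangle .
\end{equation}
For $q\in V$,
\begin{equation}\tag{A.2}\label{bent}
\sum_{p\in V}(-1)^{\langle p,q\rangle}\varepsilon(p)=4\varepsilon(q)-1 .
\end{equation}
\end{lemmaA}

\begin{proof}
Let $v=(1,\omega)$ and $\bar v=(1,\omega^2)$. The permutations \eqref{perms} are given by
\[
\pi_ap=p+\omega(p_1+p_2)(1,1),\qquad
\pi_bp=p+\langle p,v\rangle\bar v,\qquad
\pi_cp=p+\langle p,\bar v\rangle v .
\]
Indeed, these formulas define involutions, because $1+1=0$ and $\langle v,\bar v\rangle=0$. They move $12$, $8$ and $8$ elements of $V$, respectively. Evaluating them at $01,02,03,10,20,30$ produces the transpositions in \eqref{perms}, which account for all of the moved elements.

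Now
\[
\langle\pi_ap,q\rangle=\langle p,q\rangle+\tr\big(\omega(p_1+p_2)(q_1+q_2)\big)
\]
is symmetric in $p$ and $q$, while
\[
\langle\pi_bp,q\rangle=\langle p,q\rangle+\langle p,v\rangle\langle\bar v,q\rangle=\langle p,\pi_cq\rangle .
\]
Interchanging $p$ and $q$ in the last identity gives the case $s=c$. This proves \eqref{adjoint}.

Define $\sigma$ on $\F_4$ by $\sigma(0)=1$ and $\sigma(x)=-1$ for $x\neq0$, so that $\varepsilon(p)=\sigma(p_1)\sigma(p_2)$. The sum $\sum_{x\in\F_4}(-1)^{\tr(xy)}$ equals $4$ if $y=0$ and vanishes otherwise. Therefore
\[
\sum_{x\in\F_4}(-1)^{\tr(xy)}\sigma(x)=2-\sum_{x\in\F_4}(-1)^{\tr(xy)}=-2\sigma(y).
\]
Multiplying the identities for $y=q_1$ and $y=q_2$, we obtain
\[
\sum_{p\in\F_4^2}(-1)^{\langle p,q\rangle}\sigma(p_1)\sigma(p_2)=4\varepsilon(q).
\]
Removing the term $p=0$ gives \eqref{bent}.
\end{proof}

The required matrix can now be written down.

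\begin{theoremA}
The matrix $N$ with entries
\[
N(q,p)=\begin{cases}\ \ 1/3&\text{if }\langle p,q\rangle=0,\\ -1/6&\text{if }\langle p,q\rangle=1\end{cases}\qquad(p,q\in V)
\]
is orthogonal and satisfies \eqref{N}.
\end{theoremA}

\begin{proof}
Let $X(q,p)=(-1)^{\langle p,q\rangle}$, and let $J$ be the $15\times15$ matrix with all entries equal to $1$. Then $N=\frac14X+\frac1{12}J$, and $N$ is symmetric. Orthogonality of the characters of $\F_4^2$, with the term $p=0$ removed, gives
\[
X^2=16I-J,\qquad XJ=JX=-J .
\]
Since $J^2=15J$, we obtain
\[
N^2=I+\Big(-\frac1{16}-\frac1{24}+\frac{15}{144}\Big)J=I ,
\]
so $N$ is orthogonal.

By \eqref{adjoint}, $N(q,\pi_sp)=N(\pi_{s'}q,p)$. As $\pi_s$ is an involution,
\[
(N\pi_sF)(q)=\sum_{p\in V}N(q,\pi_sp)F(p)=(NF)(\pi_{s'}q),
\]
which says that $N\pi_s=\pi_{s'}N$.

Finally, $\varepsilon$ takes the value $1$ nine times and the value $-1$ six times, so $J\varepsilon=3\cdot\mathbf 1$. Together with \eqref{bent}, this gives
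\[
N\varepsilon=\tfrac14(4\varepsilon-\mathbf 1)+\tfrac14\mathbf 1=\varepsilon .\qedhere
\]
\end{proof}

\end{document}
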